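\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{|\kern-.9pt|\kern-.9pt|#1|\kern-.9pt|\kern-.9pt|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\set}[2]{\left\{#1\;:\;#2\right\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\st}{\textup{($*$)}}
\newcommand{\dg}{\textup{($\dagger$)}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\conv}{conv}
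\DeclareMathOperator{\bc}{bar}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{A topological characterization of strict convexity in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a Banach space $X$ admits an equivalent strictly convex norm if and only if the compact space $(B_{X^*},w^*)$ has a purely topological property, which we call {\dg}. This gives a non-linear answer to a question of Lindenstrauss, and shows that the existence of such a norm is invariant under homeomorphisms of dual unit balls. On the other hand, it is not invariant under weak homeomorphisms of unit balls, and it does not pass from $X$ to $C(B_{X^*})$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Throughout, scalars are real, compact spaces are non-empty and Hausdorff, measures are Radon, and subsets of dual spaces carry the $w^*$-topology. We call a Banach space \emph{strictly convexifiable} if it admits an equivalent strictly convex norm. Lindenstrauss asked for a characterization of these spaces in 1976 \cite[Q.18]{lindenstrauss:76}. By then it was known that a bounded linear injection into some $c_0(\Gamma)$ is sufficient \cite{day:55} but not necessary \cite{dl:73}. A characterization in linear-topological terms was found by Molt\'o, Orihuela, Troyanski and Zizler \cite{motz:07}, and criteria involving faces of the unit ball have been announced by Montesinos and Orihuela \cite{mo:25}. The following result of Orihuela, Smith and Troyanski is the closest to our theme.

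\begin{thm}[{\cite[Theorem 2.7]{ost:12}}]\label{thm_ost}
A Banach space $X$ is strictly convexifiable if and only if there are families $\mathscr{U}_j$, $j\in\N$, of open half-spaces of $X$ such that, whenever $x\neq y$, there is $j$ for which some member of $\mathscr{U}_j$ contains $x$ or $y$, but no member contains both.
\end{thm}

A topological space is said to have {\st} if it satisfies this condition with arbitrary open sets in place of half-spaces. The half-spaces cannot be dropped from Theorem \ref{thm_ost}, as is shown in \cite{ost:12}, so the criterion depends on the linear structure. Much subsequent work has aimed at criteria that do not. The known successes concern \emph{dual} norms, where the ball to be modified is compact; see \cite{for:19,ost:12,raja:03} and the survey \cite{smith:24}. Our starting point is a theorem of Smith.

\begin{thm}[\cite{smith:19}]\label{thm_smith}
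If $X$ is an Asplund space, then $X^*$ admits an equivalent strictly convex dual norm if and only if $(S_{X^*},w^*)$ has {\st}.
\end{thm}

We return to the question as Lindenstrauss posed it, for norms on an arbitrary Banach space $X$, and give a purely topological answer. The answer is again read from the dual ball. To state it we need two definitions. A \emph{closed relation} on a compact space $K$ is a closed subset $R$ of some finite power $K^n$. A map $\rho:K\to K$ \emph{preserves} $R$ if $(\rho k_1,\dots,\rho k_n)\in R$ whenever $(k_1,\dots,k_n)\in R$.

\begin{defn}\label{defn_ret}
Let $\RR$ be a family of closed relations on $K$, and let $V\subseteq K$. We write $\EE(\RR,V)$ for the set of all maps $\rho:K\to\cl{V}$, \emph{not necessarily continuous}, that fix each point of $V$ and preserve each member of $\RR$. This set is closed in $K^K$. Given a probability measure $\mu$ on $\EE(\RR,V)$ and a continuous function $f$ on $K$ (or just on $\cl{V}$), put
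\[
f^\mu(k)\;=\;\int f(\rho k)\,d\mu(\rho),\qquad k\in K.
\]
\end{defn}

Thus $f^\mu$ extends $f|_V$ to $K$ by averaging over `retractions' onto $\cl{V}$. Our property is a weak form of uniqueness for those extensions that happen to be continuous.

\begin{defn}\label{defn_dagger}
A compact space $K$ has {\dg} if it carries a countable family $\RR$ of closed relations with the following property. Let $V\subseteq K$, let $\mu,\nu$ be probability measures on $\EE(\RR,V)$, and let $f\in C(K)$ be such that $f^\mu$ and $f^\nu$ are continuous. Then any two points of $\cl{V}$ that are separated by $f$ are separated by some $g\in C(K)$ satisfying $g^\mu=g^\nu$.
\end{defn}

If $\RR$ witnesses {\dg}, then so does every larger countable family. As a simple example, every separable compact space has {\dg}: if $\RR$ consists of the singletons of a countable dense set, then $f^\mu=f=f^\nu$ on that set, and we can take $g=f$. Property {\dg} is less elementary than {\st}, but like {\st} it makes no reference to any linear or convex structure on $K$. Here is the main result of the paper.

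\begin{thm}\label{main_thm}
For every Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ admits an equivalent strictly convex norm;
\item $(B_{X^*},w^*)$ has {\dg};
\item there are a compact space $K$ having {\dg} and continuous maps $i:B_{X^*}\to K$ and $\pi:K\to X^*$, such that $\pi\circ i$ is the identity on $B_{X^*}$.
\end{enumerate}
\end{thm}

The proof shows more generally that a compact convex set $K$ has {\dg} if and only if the space $A(K)$ of continuous affine functions on $K$ is strictly convexifiable. In particular, a $C(L)$ space is strictly convexifiable if and only if the space of probability measures on $L$ has {\dg}. The theorem has consequences that do not mention {\dg} at all. The first is immediate.

\begin{cor}\label{cor_inv}
If $X$ is strictly convexifiable and $B_{Y^*}$ is homeomorphic to $B_{X^*}$, or to a retract of $B_{X^*}$, then $Y$ is strictly convexifiable.
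\end{cor}

The homeomorphism is not required to respect convex combinations in any way. The second consequence is linear. Strict convexifiability does not pass to quotients, because every space is a quotient of some $\ell_1(\Gamma)$, and Haydon showed that it is not a three-space property \cite{haydon:99}. Both failures disappear in the presence of a well-known extension property (see \cite{zippin:03}).

\begin{cor}\label{cor_three}
Let $Z$ be a closed subspace of $X$, such that every bounded operator from $Z$ into a $C(K)$ space extends to $X$. Then $X$ is strictly convexifiable if and only if both $Z$ and $X/Z$ are.
\end{cor}

Theorems \ref{thm_ost} and \ref{thm_smith} suggest that one should look for a criterion in the weak topology of $B_X$, rather than in $B_{X^*}$. No such criterion exists.

\begin{thm}\label{thm_weak}
There are Banach spaces $X$ and $Y$ such that $(B_X,w)$ and $(B_Y,w)$ are homeomorphic, $X$ is strictly convexifiable and $Y$ is not. The homeomorphism is the restriction of a homogeneous, norm-preserving, bi-Lipschitz bijection from $X$ onto $Y$.
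\end{thm}

One might also hope to simplify Definition \ref{defn_dagger} by demanding that $f^\mu=f^\nu$. By Lemma \ref{lem_flat} below, this would make $C(K)$ strictly convexifiable. Our last result shows that Theorem \ref{main_thm} would then be false.

\begin{thm}\label{thm_tensor}
There are strictly convexifiable spaces $X_1$ and $X_2$ whose injective tensor product is not strictly convexifiable. Consequently, there is a strictly convexifiable space $X$ such that $C(B_{X^*})$ is not strictly convexifiable.
\end{thm}

Section \ref{sect_tools} contains the two ingredients of the main proof. The first turns line segments in a sphere into averages of retractions. The second uses the law of large numbers to recover affine information from non-affine functions. Theorem \ref{main_thm} and Corollary \ref{cor_three} are proved in Section \ref{sect_proof}, and Theorems \ref{thm_weak} and \ref{thm_tensor} in Section \ref{sect_examples}.

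\section{Retractions and barycentres}\label{sect_tools}

We shall use the following standard fact \cite[Fact II.2.3]{dgz:93}. If the functions $\varphi_j$ are non-negative and convex, and $\sum_j\varphi_j^2$ takes the same finite value at $x$, $y$ and $\frac12(x+y)$, then each $\varphi_j$ is constant on the segment $[x,y]$.

The successive maximizations in the next proof are related to Deville's lemma \cite[Lemma VII.1.1]{dgz:93} and to the derivation process in \cite{smith:19}. The passage from finite configurations to maps is the compactness argument familiar from model theory.

\begin{lem}\label{lem_flat}
Let $\RR$ be a countable family of closed relations on a compact space $K$. There is an equivalent norm $\tn{\cdot}$ on $C(K)$ such that, whenever
\begin{equation}\label{eqn_flat}
\tn{f}\;=\;\tn{g}\;=\;\tn{\tfrac12(f+g)},
\end{equation}
there are $V\subseteq K$ and probability measures $\mu,\nu$ on $\EE(\RR,V)$ with $f^\mu=f$ and $f^\nu=g$.
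\end{lem}

\begin{proof}
Call $S\subseteq K^n$ \emph{basic} if it is defined by finitely many conditions of the form $k_i=k_j$ or $(k_{i_1},\dots,k_{i_r})\in R$, where $R\in\RR$. There are countably many basic sets and they are compact. For $u\in C(K)$ and $k\in K^n$, write $u(k)=(u(k_1),\dots,u(k_n))$. Given non-empty basic $S\subseteq K^n$ and $c\in\Q^n$, the function
\[
p_{S,c}(u)\;=\;\max_{k\in S}\ip{c}{u(k)}+\n{c}_1\n{u}_\infty
\]
is non-negative and sublinear, and $p_{S,c}(-u)=p_{S,-c}(u)$. Choose $\ep_{S,c}=\ep_{S,-c}>0$ such that $\sum\ep_{S,c}\n{c}_1^2<\infty$. Then
\[
\tn{u}^2\;=\;\n{u}_\infty^2+\sum_{S,c}\ep_{S,c}\,p_{S,c}(u)^2
\]
defines an equivalent norm. Suppose that \eqref{eqn_flat} holds and put $h=\frac12(f+g)$. Since a compact convex subset of $\R^n$ is determined by its support function, we obtain
\begin{equation}\label{eqn_hulls}
\conv f(S)\;=\;\conv g(S)\;=\;\conv h(S)\qquad\text{for every basic set $S$.}
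\end{equation}

\emph{Step 1.} We find a sequence $v=(v_1,v_2,\dots)$ in $K$ such that, with $V=\set{v_m}{m\in\N}$,
\begin{enumerate}
\item[(a)] $f=g$ on $V$;
\item[(b)] if $m\geqslant0$, $n\geqslant1$, $S\subseteq K^{m+n}$ is basic, $c\in\Q^n$, and the section
\[
S_v\;=\;\set{k\in K^n}{(v_1,\dots,v_m,k)\in S}
\]
is non-empty, then $\ip{c}{f(\cdot)}$ and $\ip{c}{g(\cdot)}$ attain their maxima over $S_v$ at a point of $V^n$.
\end{enumerate}
Enumerate the quadruples $(m,n,S,c)$ as $(m_j,n_j,S_j,c_j)$, $j\in\N$. Choose intervals $J_1<J_2<\dots$ in $\N$ with $|J_j|=n_j$ and $\min J_j>m_j$. For $x\in K^\N$ and $u\in C(K)$, put
\[
\theta_j(x,u)=\ip{c_j}{u(x|_{J_j})},\qquad T_j=\set{x\in K^\N}{(x_1,\dots,x_{m_j},x|_{J_j})\in S_j}.
\]
Let $C_0=K^\N$. If $C_{j-1}\cap T_j$ is empty, let $C_j=C_{j-1}$. Otherwise call $j$ \emph{active}, and let $C_j$ be the set of points at which $\theta_j(\cdot,h)$ attains its maximum over $C_{j-1}\cap T_j$. These sets are non-empty, compact and decreasing, so we can pick $v\in\bigcap_jC_j$. Notice that membership of $C_{j-1}$ depends only on coordinates that precede $J_j$.

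Fix $j$ and suppose that $k\in(S_j)_v$. Let $v'$ be obtained from $v$ by replacing $v|_{J_j}$ with $k$. Then $v'\in C_{j-1}\cap T_j$, so $j$ is active. List the active indices up to $j$ as $j_1<\dots<j_r=j$, and set
\[
T=T_{j_1}\cap\dots\cap T_{j_r},\qquad \Theta(x,u)=\big(\theta_{j_1}(x,u),\dots,\theta_{j_r}(x,u)\big).
\]
Both $v$ and $v'$ belong to $T$, which is the product of a basic set and a power of $K$. By \eqref{eqn_hulls}, the set $Q=\conv\Theta(T,u)$ is the same for $u=f$, $g$ and $h$. By construction, $\Theta(v,h)$ is the lexicographically greatest element of $\Theta(T,h)$. Hence it is the lexicographically greatest element of $Q$, and in particular an extreme point of $Q$. As it is the midpoint of $\Theta(v,f)$ and $\Theta(v,g)$, all three vectors coincide.

For $u\in\{f,g\}$, the vector $\Theta(v',u)\in Q$ has the same first $r-1$ entries as $\Theta(v,u)$. Therefore $\theta_j(v',u)\leqslant\theta_j(v,u)$. So both maxima in (b) are attained at $v|_{J_j}$. We have also shown that $\theta_j(v,f)=\theta_j(v,g)$. Taking $n=1$, $c=1$ and $S=\set{k\in K^{m+1}}{k_{m+1}=k_m}$ gives (a).

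\emph{Step 2.} Write $\EE=\EE(\RR,V)$ and let $u\in\{f,g\}$. We claim that, given distinct $k_1,\dots,k_n\in K$ and $c\in\Q^n$, there exists $\rho\in\EE$ such that
\begin{equation}\label{eqn_dom}
\sum_ic_iu(\rho k_i)\;\geqslant\;\sum_ic_iu(k_i).
\end{equation}
By compactness of $\cl{V}^K$, it is enough to satisfy \eqref{eqn_dom} together with finitely many of the closed conditions that define $\EE$. These ask that $\rho$ fix $v_1,\dots,v_m$, and that it map finitely many given tuples, each lying in a member of $\RR$, into those same members. After adding points with coefficient zero, we can assume that all points involved are among the $k_i$. The conditions then say that $(v_1,\dots,v_m,\rho k_1,\dots,\rho k_n)$ lies in a certain basic set $S$, and $(k_1,\dots,k_n)\in S_v$. By (b), there is $w\in S_v\cap V^n$ with $\ip{c}{u(w)}\geqslant\ip{c}{u(k)}$. Put $\rho k_i=w_i$, and $\rho=v_1$ elsewhere. This proves the claim.

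As $\mu$ ranges over the probability measures on $\EE$, the functions $u^\mu$ form a non-empty, uniformly bounded, compact convex subset of $\R^K$. If $u$ did not belong to this set, it would be strictly separated from it by a finite combination of evaluations. The coefficients could be taken to be rational, contrary to the claim. Thus $f=f^\mu$ and $g=g^\nu$ for some $\mu$ and $\nu$. Finally, $g^\nu=f^\nu$ because $f=g$ on $\cl{V}$.
\end{proof}

Now let $L$ be a compact convex subset of a Hausdorff locally convex space. We write $\bc\alpha$ for the barycentre of a probability measure $\alpha$ on $L$. A \emph{homothety} of $L$ is a map $Hx=\lambda x+(1-\lambda)v$, with \emph{ratio} $\lambda\in[0,1]$ and \emph{centre} $v\in L$. A composition of homotheties is again a homothety. Given $f\in C(L)$, we define a closed equivalence relation on $L$ by
\[
p\sim_fq\quad\Longleftrightarrow\quad f(Hp)=f(Hq)\text{ for every homothety $H$ of $L$.}
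\]

\begin{lem}\label{lem_lln}
Let $f\in C(L)$ and let $\alpha,\beta$ be probability measures on $L$. If $\int f\circ H\,d\alpha=\int f\circ H\,d\beta$ for every homothety $H$, then $\bc\alpha\sim_f\bc\beta$.
\end{lem}

\begin{proof}
The hypothesis passes from $f$ to each $f\circ H$, so it suffices to show that $f(\bc\alpha)=f(\bc\beta)$. As a function of any one of its variables, $\frac1n(x_1+\dots+x_n)$ is a homothety. Hence we can replace $\alpha$ by $\beta$ one variable at a time, as in Lindeberg's method, to get
\[
\int f\Big(\frac{x_1+\dots+x_n}{n}\Big)\,d\alpha^{\otimes n}\;=\;\int f\Big(\frac{x_1+\dots+x_n}{n}\Big)\,d\beta^{\otimes n}.
\]
Given $\ep>0$, there are $\delta>0$ and finitely many $a_j\in A(L)$ such that $|f(x)-f(\bc\alpha)|<\ep$ whenever $|a_j(x)-a_j(\bc\alpha)|<\delta$ for all $j$. By Chebyshev's inequality, the left-hand side therefore tends to $f(\bc\alpha)$ as $n\to\infty$. Likewise, the right-hand side tends to $f(\bc\beta)$.
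\end{proof}

Let $\delta_p\in A(L)^*$ denote evaluation at $p\in L$. The map $p\mapsto\delta_p$ is affine and continuous, and by the bipolar theorem $B_{A(L)^*}=\conv(\delta(L)\cup-\delta(L))$. It follows that
\begin{equation}\label{eqn_ball}
\set{\phi\in B_{A(L)^*}}{\phi(1)=0}\;=\;\set{\tfrac12(\delta_p-\delta_q)}{p,q\in L}.
\end{equation}

\begin{lem}\label{lem_lin}
Let $f\in C(L)$. Any two points of $L$ that are not $\sim_f$-equivalent are separated by some $a\in A(L)$ that is constant on each $\sim_f$-class.
\end{lem}

\begin{proof}
If $p\sim_fq$ and $p'\sim_fq'$, then
\[
\lambda p+(1-\lambda)p'\;\sim_f\;\lambda q+(1-\lambda)p'\;\sim_f\;\lambda q+(1-\lambda)q'
\]
for all $\lambda\in[0,1]$. Thus $D=\set{\delta_p-\delta_q}{p\sim_fq}$ is convex, as well as symmetric and $w^*$-compact. Its linear span is $N=\bigcup_{\tau>0}\tau D$.

We claim that $p\sim_fq$ whenever $p,q\in L$ and $\delta_p-\delta_q\in N$. This hypothesis is inherited by the pairs $Hp,Hq$, so we need only show that $f(p)=f(q)$. Write $p-q=\tau(p'-q')$, where $\tau>0$ and $p'\sim_fq'$. Fix $\ep\in(0,1)$ and put
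\[
x(s)\;=\;(1-\ep)\big(q+s(p-q)\big)+\ep q',\qquad 0\leqslant s\leqslant1.
\]
For each $s$ and each $\lambda\in[0,\ep]$, we have $x(s)=Hq'$ for some homothety $H$ of ratio $\lambda$. Then $Hp'=x(s)+\lambda\tau^{-1}(p-q)$. Consequently, $f(x(s))=f(x(s'))$ whenever $0\leqslant s'-s\leqslant\ep/(\tau(1-\ep))$, and so $f(x(0))=f(x(1))$. Letting $\ep\to0$ proves the claim.

By the claim and \eqref{eqn_ball}, $N\cap B_{A(L)^*}=\frac12D$. Hence $N$ is $w^*$-closed, by the Krein--\v{S}mulian theorem. If $p\not\sim_fq$ then $\delta_p-\delta_q\notin N$, so there is $a\in A(L)$ that is annihilated by $N$ and satisfies $a(p)\neq a(q)$.
\end{proof}

\section{The proof of Theorem \ref{main_thm}}\label{sect_proof}

We prove both directions for general compact convex sets. Given such a set $L$, let $\mathscr{M}(L)$ be the countable family of closed relations
\[
\set{(p,q,\lambda p+(1-\lambda)q)}{p,q\in L},\qquad\lambda\in\Q\cap[0,1].
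\]

\begin{prop}\label{prop_nec}
If $K$ is a compact convex set and $A(K)$ is strictly convexifiable, then $K$ has {\dg}.
\end{prop}

\begin{proof}
The quotient of $A(K)$ by the constant functions is isomorphic to a hyperplane of $A(K)$, so it has an equivalent strictly convex norm. We regard this as a seminorm $|\cdot|$ on $A(K)$, scaled so that $|\cdot|\leqslant\n{\cdot}_\infty$. Define the closed relation
\[
R\;=\;\set{(p,q)\in K^2}{\tfrac12(a(p)-a(q))\leqslant|a|\text{ for all }a\in A(K)}.
\]
By the Hahn--Banach theorem and \eqref{eqn_ball},
\begin{equation}\label{eqn_semi}
|a|\;=\;\max\set{\tfrac12(a(p)-a(q))}{(p,q)\in R},\qquad a\in A(K).
\end{equation}
We show that $\RR=\mathscr{M}(K)\cup\{R\}$ witnesses {\dg}.

Let $V$, $\mu$, $\nu$ and $f$ be as in Definition \ref{defn_dagger}, and put $L=\cl{V}$. Each element of the non-empty set $\EE(\RR,V)$ fixes the rational convex combinations of points of $V$, and takes its values in $L$. Therefore $L$ is convex. Let $\sim$ be the equivalence relation on $L$ associated with $f|_L$. Suppose that $p_0,q_0\in L$ and $f(p_0)\neq f(q_0)$. By Lemma \ref{lem_lin}, there is $a\in A(L)$, constant on each $\sim$-class, such that $a(p_0)\neq a(q_0)$.

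First we show that $a^\mu$ is continuous. For $k\in K$, let $\alpha_k$ be the image of $\mu$ under $\rho\mapsto\rho k$. This is a probability measure on $L$, and $a^\mu(k)=a(\bc\alpha_k)$. If $H$ is a homothety with rational ratio and centre in $V$, then $\rho(Hk)=H(\rho k)$ for all $\rho\in\EE(\RR,V)$, whence
\begin{equation}\label{eqn_hom}
\int f\circ H\,d\alpha_k\;=\;f^\mu(Hk).
\end{equation}
Let $(k_\iota)$ be a net converging to $k$, such that $(\alpha_{k_\iota})$ converges to some $\alpha$ in the $w^*$-topology. Since $f^\mu$ is continuous, \eqref{eqn_hom} gives $\int f\circ H\,d\alpha=\int f\circ H\,d\alpha_k$ for all $H$ as above. By the uniform continuity of $f$, the same holds for all homotheties of $L$. Lemma \ref{lem_lln} now yields $\bc\alpha\sim\bc\alpha_k$, and so
\[
a^\mu(k_\iota)\;\to\;a(\bc\alpha)\;=\;a(\bc\alpha_k)\;=\;a^\mu(k).
\]
Every net converging to $k$ has a subnet of this kind, so $a^\mu$ is continuous.

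As $a^\mu$ respects rational convex combinations, it belongs to $A(K)$. It agrees with $a$ on $V$, and hence on $L$. The same statements hold for $a^\nu$. Let $b$ be any one of $a^\mu$, $a^\nu$ and $\frac12(a^\mu+a^\nu)$, and put
\[
\kappa\;=\;\max\set{\tfrac12(a(p)-a(q))}{(p,q)\in R\cap L^2}.
\]
Since $b|_L=a$, we have $|b|\geqslant\kappa$ by \eqref{eqn_semi}. On the other hand, if $(p,q)\in R$ then $(\rho p,\rho q)\in R\cap L^2$ for all $\rho\in\EE(\RR,V)$, and integrating gives $|b|\leqslant\kappa$. By strict convexity, $a^\mu-a^\nu$ is constant. It vanishes on $V$, so $a^\mu=a^\nu$. Finally, let $g=a^\mu\in C(K)$. Then $g|_L=a$, so $g$ separates $p_0$ from $q_0$, and $g^\mu=a^\mu=a^\nu=g^\nu$.
\end{proof}

In the converse direction, the relations that witness {\dg} need have nothing to do with the convex structure. We simply adjoin that structure to them.

\begin{prop}\label{prop_suf}
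Let $K$ be a compact space having {\dg} and let $L$ be a compact convex set. Suppose that $i:L\to K$ and $\sigma:K\to L$ are continuous, and that $H_0=\sigma\circ i$ is a homothety of positive ratio. Then $A(L)$ is strictly convexifiable.
\end{prop}

\begin{proof}
As $i$ is injective, we can identify $L$ with $i(L)\subseteq K$, so that $\sigma|_L=H_0$. If $H_0$ has ratio $\ep$ and centre $x_0$, then $a\circ H_0=\ep a+(1-\ep)a(x_0)$ for $a\in A(L)$. Thus $a\mapsto a\circ H_0$ is an automorphism of $A(L)$, and $a\mapsto a\circ\sigma$ embeds $A(L)$ isomorphically in $C(K)$.

Let $\RR$ be a family witnessing {\dg}, enlarged to contain $\mathscr{M}(L)$ and the graph of $\sigma$. Let $\tn{\cdot}$ be the norm given by Lemma \ref{lem_flat}. Suppose that $a,a'\in A(L)$, and that $f=a\circ\sigma$ and $g=a'\circ\sigma$ satisfy \eqref{eqn_flat}. We must show that $a=a'$. Take $V$, $\mu$ and $\nu$ with $f^\mu=f$ and $f^\nu=g$. In particular, $f^\mu$ and $f^\nu$ are continuous.

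Every $\rho\in\EE(\RR,V)$ commutes with $\sigma$, maps $L$ into $L$, and respects rational convex combinations there. Let $W$ be the set of points of $L$ that are fixed by all such $\rho$. Then $\sigma(V)\subseteq W\subseteq\cl{V}$, and $W$ is closed under rational convex combinations. So $L_0=\cl{W}$ is a compact convex subset of $L\cap\cl{V}$ that contains $\sigma(\cl{V})$.

Fix $k=\sigma(k')$, where $k'\in K$. We have $\rho k=\sigma(\rho k')\in L_0$ for all $\rho\in\EE(\RR,V)$. Hence the images $\alpha$ and $\beta$ of $\mu$ and $\nu$ under $\rho\mapsto\rho k$ are probability measures on $L_0$. Let $u\in C(K)$ satisfy $u^\mu=u^\nu$. If $H$ is a homothety with rational ratio and centre in $W$, then
\[
\int u\circ H\,d\alpha\;=\;u^\mu(Hk)\;=\;u^\nu(Hk)\;=\;\int u\circ H\,d\beta.
\]
By uniform continuity, the two integrals agree for all homotheties of $L_0$. So $u(\bc\alpha)=u(\bc\beta)$, by Lemma \ref{lem_lln}.

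We have shown that no such $u$ separates the points $\bc\alpha$ and $\bc\beta$ of $\cl{V}$. By {\dg}, neither does $f$. Since $f$ is affine on $L$,
\[
f(k)\;=\;f^\mu(k)\;=\;f(\bc\alpha)\;=\;f(\bc\beta)\;=\;f^\nu(k)\;=\;g(k).
\]
Thus $f=g$ on $\sigma(K)\supseteq H_0(L)$. This means that $a\circ H_0\circ H_0=a'\circ H_0\circ H_0$, and so $a=a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By the Banach--Dieudonn\'e theorem, $A(B_{X^*})$ is the direct sum of $X$ and the constants. Hence (1) $\Rightarrow$ (2) follows from Proposition \ref{prop_nec}. The implication (2) $\Rightarrow$ (3) is trivial. If (3) holds then $\pi(K)$ is bounded, so $\ep\pi(K)\subseteq B_{X^*}$ for some $\ep\in(0,1]$. Proposition \ref{prop_suf}, applied to $L=B_{X^*}$ and $\sigma=\ep\pi$, gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_three}]
We begin with Zippin's selection argument (see \cite{zippin:03}). Extend the canonical embedding $Z\to C(B_{Z^*})$ to an operator $T$ on $X$, and put $\omega(u)=T^*\delta_u$. The map $\omega:B_{Z^*}\to X^*$ is continuous and $\omega(u)|_Z=u$. Let $c=\n{T}+1$ and $Y=Z\oplus_1X/Z$, so that $Y^*=Z^*\oplus_\infty Z^\perp$. The formula $\Psi(u,w)=\omega(u)+w$ defines a homeomorphism of $B_{Z^*}\times Z^\perp$ onto $\set{x^*\in X^*}{\n{x^*|_Z}\leqslant1}$, with inverse $x^*\mapsto(x^*|_Z,\,x^*-\omega(x^*|_Z))$.

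Suppose that $X$ is strictly convexifiable. The set $K=\set{x^*\in cB_{X^*}}{\n{x^*|_Z}\leqslant1}$ is the dual ball of an equivalent norm on $X$, so it has {\dg}. The maps $\Psi|_{B_{Y^*}}$ and $\Psi^{-1}|_K$ show that $Y$ satisfies Theorem \ref{main_thm} (3). Conversely, if $Y$ is strictly convexifiable then $K=B_{Z^*}\times cB_{Z^\perp}$ has {\dg}, and the maps $\Psi^{-1}|_{B_{X^*}}$ and $\Psi|_K$ show that $X$ satisfies Theorem \ref{main_thm} (3).
\end{proof}

\section{The proofs of Theorems \ref{thm_weak} and \ref{thm_tensor}}\label{sect_examples}

Both examples are built on a coloured version of the tree of injective sequences. The use of this tree, and the argument in Lemma \ref{lem_tree}, are adapted from Haydon's work \cite{haydon:99}.

Let $\Sigma$ be a finite non-empty set and let $\N=\{1,2,\dots\}$. Let $\Lambda$ consist of all sequences $t=((n_\xi,\lambda_\xi))_{\xi<\alpha}$ in $\N\times\Sigma$, $\alpha<\omega_1$, such that the $n_\xi$ are distinct and $\ran t:=\set{n_\xi}{\xi<\alpha}$ has infinite complement in $\N$. We order $\Lambda$ by end-extension, and write $s\wedge t$ for the longest common initial segment of $s$ and $t$.

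\begin{lem}\label{lem_tree}
Let $(z_t)_{t\in\Lambda}$ be a bounded family in a Banach space $Z$, and put $C_t=\conv\set{z_u}{u\succcurlyeq t}$. Suppose that the following hold for every $t\in\Lambda$.
\begin{enumerate}
\item If $\lambda\in\Sigma$, the numbers $n_k\notin\ran t$ are distinct, and $y_k\in C_{t\cat(n_k,\lambda)}$, then $y_k-z_{t\cat(n_k,\lambda)}\to0$ weakly.
\item There are two distinct points that belong to $\conv\set{z_{t\cat(n,\lambda)}}{\lambda\in\Sigma}$ for every $n\notin\ran t$.
\end{enumerate}
Then $Z$ is not strictly convexifiable.
\end{lem}

\begin{proof}
Fix an equivalent norm on $Z$. The function $m(t)=\inf\set{\n{y}}{y\in C_t}$ is bounded and increasing. Let $t_0=\varnothing$. Suppose that we have chosen $t_k$ and distinct $n_0,\dots,n_{k-1}\notin\ran t_k$. Let $U_k$ be the set of $u\succcurlyeq t_k$ such that $\ran u$ avoids these $k$ numbers. Choose $t_{k+1}\in U_k$ with $m(t_{k+1})>\sup m(U_k)-2^{-k}$, and then choose $n_k\notin\ran t_{k+1}\cup\{n_0,\dots,n_{k-1}\}$.

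The range of $t=\bigcup_kt_k$ avoids every $n_k$, so $t\in\Lambda$. For $\lambda\in\Sigma$ we have $t\cat(n_k,\lambda)\in U_k$. Hence there is $y_{k,\lambda}\in C_{t\cat(n_k,\lambda)}$ with
\[
\n{y_{k,\lambda}}\;<\;m(t_{k+1})+2^{-k}\;\leqslant\;m(t)+2^{-k}.
\]
Let $y$ be either of the points in (2). By (1), $y$ is the weak limit of a sequence whose $k$th term lies in $\conv\set{y_{k,\lambda}}{\lambda\in\Sigma}$, so $\n{y}\leqslant m(t)$. Thus the norm attains its minimum over the convex set $C_t$ at two distinct points, and is not strictly convex.
\end{proof}

Let $F$ be a finite-dimensional normed space and let $E=\R\oplus_\infty c_0(\N;F)$. For $x\in\ell_\infty(\Lambda;E)$ we write $x(s)=(x_0(s);x_1(s),x_2(s),\dots)$. Given $(c,w)\in\R\times F$, let
\[
[c,w]_n\;=\;(c;w,\dots,w,0,0,\dots)\in E,
\]
where $w$ is repeated $n$ times. Given $d:\Sigma\to\R\times F$ and $t\in\Lambda$, define
\[
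x^{t,d}(s)\;=\;\begin{cases}[d(\lambda)]_n&\text{if }s\cat(n,\lambda)\preccurlyeq t,\\0&\text{if }s\not\prec t.\end{cases}
\]
For a linear space $\DD$ of such maps $d$, let $X^0(\DD)$ be the linear span of the finitely supported functions and the $x^{t,d}$, where $t\in\Lambda$ and $d\in\DD$. Let $X(\DD)$ be its closure in $\ell_\infty(\Lambda;E)$. We write $e_t\,y$ for the function that equals $y\in E$ at $t$ and vanishes elsewhere. Three observations will be used.

\begin{enumerate}
\item[(A)] We have $x^{t\cat(n,\lambda),d}=x^{t,d}+e_t[d(\lambda)]_n$. If $u\succcurlyeq t$ then $x^{u,d}-x^{t,d}$ is supported on $\set{s}{s\succcurlyeq t}$.
\item[(B)] Let $x=x'+\sum_ix^{t_i,d_i}\in X^0(\DD)$, where $x'$ is finitely supported. If $s$ is outside the support of $x'$ and is not one of the finitely many nodes $t_i\wedge t_j$, then all $t_i\succ s$ extend the same node $s\cat(n,\lambda)$, and $x(s)=[\sum_{t_i\succ s}d_i(\lambda)]_n$.
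\item[(C)] The formula $Tx(s,m)=2^{-m}(x_m(s)-x_{m+1}(s))$, $m\geqslant1$, defines a bounded operator $T:X(\DD)\to c_0(\Lambda\times\N;F)$. Indeed, for each $m$ there is at most one $s$ with $Tx^{t,d}(s,m)\neq0$, because $m$ occurs at most once in $t$. If $Tx=0$ then $x_m=0$ for all $m\geqslant1$.
\end{enumerate}

Recall also that Day's norm is an equivalent strictly convex lattice norm on $c_0(\Gamma)$ \cite{day:55}, \cite[Section II.7]{dgz:93}.

\begin{proof}[Proof of Theorem \ref{thm_weak}]
Let $F=\ell_\infty^2$ and $\Sigma=\{0,(1,0),(0,1),(-1,-1)\}\subseteq F$. Write $\med$ for the median of three numbers, and define $\gamma:F\to\R$ by $\gamma(a,b)=\frac12\med(a,b,0)$. This function is homogeneous and Lipschitz, and $|\gamma(w)|\leqslant\frac12\n{w}$. Put $d(\lambda)=(0,\lambda)$ and $d'(\lambda)=(\gamma(\lambda),\lambda)$, and let $X=X(\R d)$ and $Y=X(\R d')$.

If $x\in X$ then $x_0\in c_0(\Lambda)$. By (C), the map $x\mapsto(x_0,Tx)$ injects $X$ into a space isomorphic to some $c_0(\Gamma)$. So $X$ is strictly convexifiable.

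To see that $Y$ is not, apply Lemma \ref{lem_tree} to $z_t=x^{t,d'}$. By (A), the differences in condition (1) are bounded and disjointly supported, and therefore weakly null. For condition (2), note that $z_{t\cat(n,0)}=z_t$. The average of $z_{t\cat(n,\lambda)}$ over the three non-zero $\lambda\in\Sigma$ is $z_t+e_t(-\frac16;0,0,\dots)$, which is also independent of $n$.

It remains to construct the homeomorphism. For $(c,w)\in\R\times F$, put $r=\frac12\max(\n{w}-|c|,0)$ and
\[
\varphi(c,w)\;=\;\big(c+\med(\gamma(w),r,-r),\,w\big).
\]
The term added to $c$ is Lipschitz, and is $\frac12$-Lipschitz as a function of $c$. Hence $\varphi$ is a bi-Lipschitz bijection of $\R\times F$. It is homogeneous, it preserves $\max(|c|,\n{w})$, and $\varphi(0,w)=(\gamma(w),w)$. Define $\Phi$ on $\ell_\infty(\Lambda;E)$ by applying $\varphi$ to each pair $(x_0(s),x_1(s))$ and leaving the other coordinates unchanged. Then $\Phi$ is a homogeneous, norm-preserving, bi-Lipschitz bijection.

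Let $x'$ be finitely supported. By (B), the function
\begin{equation}\label{eqn_phi}
\Phi\Big(x'+\sum_ia_ix^{t_i,d}\Big)-\sum_ia_ix^{t_i,d'}
\end{equation}
is finitely supported, and the same holds for $\Phi^{-1}$ with $d$ and $d'$ exchanged. By continuity, $\Phi(X)=Y$. Let $Q$ be the quotient map of $\ell_\infty(\Lambda;E)$ modulo $c_0(\Lambda;E)$. From \eqref{eqn_phi} we see that $Q\circ\Phi$ is linear on $X^0(\R d)$, so it is a bounded linear map on $X$.

Every $y^*\in Y^*$ can be written as $y_1^*+y_2^*$, where $y_1^*$ is an absolutely convergent series of scalar coordinate functionals and $y_2^*$ vanishes on $c_0(\Lambda;E)$. The function $y_2^*\circ\Phi$ is linear and bounded on $X$. On $B_X$, the function $y_1^*\circ\Phi$ is the sum of a uniformly convergent series of continuous functions of finitely many coordinates. Therefore $\Phi:B_X\to B_Y$ is weakly continuous. The same argument applies to $\Phi^{-1}$.
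\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tensor}]
Let $\HH$ be the quaternions, regarded as a Euclidean space with orthonormal basis $\mathscr{B}=\{1,\mathbf{i},\mathbf{j},\mathbf{k}\}$, and let $\Sigma=\{0\}\cup\mathscr{B}\cup-\mathscr{B}$. Give $M=\HH\otimes_\R\HH$ its usual inner product. Let $F_1$ be the orthogonal complement of the kernel of the multiplication map $a\otimes b\mapsto ab$. Each element $B$ of $F_1$ satisfies $\ip{B}{a\otimes b}=\ip{q}{ab}$ for some $q\in\HH$, so every non-zero element of $F_1$ has rank $4$. The unit vector $G=(1\otimes1+\mathbf{i}\otimes\mathbf{i})/\sqrt2$ has rank $2$ and is orthogonal to $F_1$. Define $F_2$ by the orthogonal decomposition
\[
M\;=\;F_1\oplus\R G\oplus F_2,
\]
and let $\pi_l$ be the orthogonal projection onto $F_l$, $l=1,2$.

The kernel of $\pi_1$ contains no tensor of rank $1$, because $\HH$ has no zero divisors. Nor does the kernel of $\pi_2$. Indeed, if $a\otimes b=B+\tau G$ with $B\in F_1$, then $B$ has rank at most $3$; so $B=0$, and then $\tau=0$. By compactness, there is $\kappa>0$ such that
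\begin{equation}\label{eqn_kappa}
|\ip{G}{a\otimes b}|\;\leqslant\;\kappa\n{\pi_l(a\otimes b)},\qquad a,b\in\HH,\ l=1,2.
\end{equation}
Put $D_l(B)=(\ip{G}{B},\pi_lB)\in\R\times F_l$ and $d_{l,a}(\lambda)=D_l(a\otimes\lambda)$. Let $\DD_l=\set{d_{l,a}}{a\in\HH}$ and $X_l=X(\DD_l)$.

\emph{The tensor product.} Write $E_l=\R\oplus_\infty c_0(\N;F_l)$. We regard $X_1\widehat\otimes_\ep X_2$ as a subspace of $\ell_\infty(\Lambda^2;E_1\widehat\otimes_\ep E_2)$, and apply Lemma \ref{lem_tree} to
\[
z_t\;=\;\sum_{a\in\mathscr{B}}x^{t,d_{1,a}}\otimes x^{t,d_{2,a}}.
\]
If $u\succcurlyeq t$ then, by (A), $z_u-z_t$ vanishes at $(s,s')$ unless $s\succcurlyeq t$ or $s'\succcurlyeq t$. Hence the differences in condition (1) form a bounded sequence, at most two terms of which are non-zero at any point of $\Lambda^2$. Such a sequence is weakly null.

As before, $z_{t\cat(n,0)}=z_t$. When we average $z_{t\cat(n,\lambda)}$ over the eight non-zero $\lambda\in\Sigma$, the terms that are linear in $\lambda$ cancel, leaving
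\[
z_t+\frac14\sum_{a,b\in\mathscr{B}}\big(e_t[D_1(a\otimes b)]_n\big)\otimes\big(e_t[D_2(a\otimes b)]_n\big).
\]
This sum is the trace of a bilinear map on $M$, so it can be computed in any orthonormal basis. Since $D_2$ vanishes on $F_1$ and $D_1$ vanishes on $F_2$, it equals $e_t(1;0,\dots)\otimes e_t(1;0,\dots)$. This is non-zero and independent of $n$, so condition (2) holds. Thus $X_1\widehat\otimes_\ep X_2$ is not strictly convexifiable.

\emph{The factors.} Fix $l$, and write $F$, $E$, $D$ and $d_a$ without this subscript. We show that $X_l$ is strictly convexifiable, using sublinear maps into $c_0(\Gamma)$ in the spirit of \cite{motv:09,ost:12}. Put $\bar x(s)=(x_0(s),x_1(s))$. The function $\eta(s)=\sum_{n\in\ran s}2^{-n}$ is strictly increasing on $\Lambda$. For $q\in\Q$, let $\Gamma_q$ be the antichain of minimal elements of $\set{s}{\eta(s)>q}$. Given rational $q<q'$, $u\in(\R\times F)^*$ and $\gamma\in\Gamma_q$, define
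\[
I(\gamma,q')=\set{s\succcurlyeq\gamma}{\eta(s)<q'},\qquad\Theta_{q,q',u}(x)(\gamma)=\sup_{s\in I(\gamma,q')}|u(\bar x(s))|,
\]
where $\sup\varnothing=0$. Each coordinate of $\Theta=\Theta_{q,q',u}$ is a seminorm. Since $\Theta(x^{t,d})$ has at most one non-zero coordinate, $\Theta$ maps $X_l$ into $c_0(\Gamma_q)$. Composing $\Theta$ with Day's norm gives a continuous seminorm. If this seminorm is constant on a segment, then so is $\Theta$. This follows from strict convexity and the inequalities $0\leqslant\Theta(\frac12(x+y))\leqslant\frac12(\Theta(x)+\Theta(y))$.

Form an equivalent norm on $X_l$ as a weighted $\ell_2$-sum of the original norm, a strictly convex norm of $Tx$, and the seminorms above, with $u$ ranging over a countable dense set. Suppose that this norm is constant on $[x,x+z]$. Then $Tz=0$ and, by density, \emph{every} $\Theta_{q,q',u}$ is constant on $[x,x+z]$. By (C), $z_m=0$ for $m\geqslant1$. By (B) and \eqref{eqn_kappa}, we have $\max(|y_0|-\kappa\n{y_1},0)\in c_0(\Lambda)$ for all $y\in X^0(\DD_l)$, and hence for all $y\in X_l$. Therefore $z_0\in c_0(\Lambda)$. It remains to show that $z_0(t)=0$ for each $t\in\Lambda$.

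Fix $t$. For rational $q<\eta(t)<q'$, let $I=I(\gamma,q')$, where $\gamma$ is the element of $\Gamma_q$ satisfying $\gamma\preccurlyeq t$. As $q\uparrow\eta(t)$ and $q'\downarrow\eta(t)$, these sets decrease, and their intersection is $\{t\}$. Put
\[
|y|_u\;=\;\lim_I\,\sup_{s\in I\setminus\{t\}}|u(\bar y(s))|.
\]
This quantity is jointly continuous in $y$ and $u$, and it vanishes if $y\in c_0(\Lambda;E)$.

Consider $y=y'+\sum_ix^{t_i,d_{a_i}}\in X^0(\DD_l)$, where $y'$ is finitely supported. If $t_i\not\succcurlyeq t$, then $x^{t_i,d_{a_i}}$ vanishes on $I$ as soon as $q\geqslant\eta(t_i\wedge t)$. If $t_i\succcurlyeq t$, then it agrees with $x^{t,d_{a_i}}$ on $I\setminus\{t\}$ when $q'$ is close enough to $\eta(t)$. So, for small $I$, we have $\bar y(s)\in D(a\otimes\HH)$ for all $s\in I\setminus\{t\}$, where $a=\sum_{t_i\succcurlyeq t}a_i$. By \eqref{eqn_kappa} and the Hahn--Banach theorem, the subspace $D(a\otimes\HH)$ is annihilated by a functional of the form
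\[
u(c,w)\;=\;c-\ell(w),\qquad\ell\in F^*,\ \n{\ell}\leqslant\kappa.
\]
Thus $|y|_u=0$. The functionals of this form make up a compact set. Approximating $x$ by elements of $X^0(\DD_l)$, we therefore find one of them for which $|x|_u=0$. As $|z|_u=0$ too, it follows that
\[
\lim_I\,\Theta_{q,q',u}(x+\tau z)(\gamma)\;=\;|u(\bar x(t))+\tau z_0(t)|,\qquad0\leqslant\tau\leqslant1.
\]
The left-hand side does not depend on $\tau$, so $z_0(t)=0$, as required.

Finally, $X=X_1\oplus_1X_2$ is strictly convexifiable, whereas the space $C(B_{X^*})=C(B_{X_1^*}\times B_{X_2^*})$ contains $X_1\widehat\otimes_\ep X_2$.
\end{proof}

Three questions are left open here. Can {\dg} be expressed directly in terms of families of open sets, in the manner of {\st}? Is the existence of an equivalent G\^ateaux smooth norm on $X$ determined by the homeomorphism type of $(B_{X^*},w^*)$? And can $X_1$ and $X_2$ in Theorem \ref{thm_tensor} be taken to be $C(K)$ spaces?

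\begin{thebibliography}{99}

\bibitem{dl:73} F.~K.~Dashiell and J.~Lindenstrauss, \emph{Some examples concerning strictly convex norms on $C(K)$ spaces}, Israel J. Math. \textbf{16} (1973), 329--342.

\bibitem{day:55} M.~M.~Day, \emph{Strict convexity and smoothness of normed spaces}, Trans. Amer. Math. Soc. \textbf{78} (1955), 516--528.

\bibitem{dgz:93} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{for:19} S.~Ferrari, J.~Orihuela and M.~Raja, \emph{Generalized metric properties of spheres and renorming of Banach spaces}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{113} (2019), 2655--2663.

\bibitem{haydon:99} R.~Haydon, \emph{Trees in renorming theory}, Proc. London Math. Soc. \textbf{78} (1999), 541--584.

\bibitem{lindenstrauss:76} J.~Lindenstrauss, \emph{Some open problems in Banach space theory}, S\'eminaire Choquet, Initiation \`a l'analyse \textbf{15} (1975--76), exp. no.~18.

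\bibitem{motv:09} A.~Molt\'o, J.~Orihuela, S.~Troyanski and M.~Valdivia, \emph{A nonlinear transfer technique for renorming}, Lecture Notes in Math. 1951, Springer, Berlin, 2009.

\bibitem{motz:07} A.~Molt\'o, J.~Orihuela, S.~Troyanski and V.~Zizler, \emph{Strictly convex renormings}, J. London Math. Soc. \textbf{75} (2007), 647--658.

\bibitem{mo:25} V.~Montesinos and J.~Orihuela, \emph{Weak compactness and separability of faces for convex renormings of Banach spaces}, preprint, 2025; announced at \emph{Structures in Banach spaces}, ESI, Vienna, March 2025.

\bibitem{ost:12} J.~Orihuela, R.~J.~Smith and S.~Troyanski, \emph{Strictly convex norms and topology}, Proc. London Math. Soc. \textbf{104} (2012), 197--222.

\bibitem{raja:03} M.~Raja, \emph{Weak$^*$ locally uniformly rotund norms and descriptive compacta}, J. Funct. Anal. \textbf{197} (2003), 1--13.

\bibitem{smith:19} R.~J.~Smith, \emph{A topological characterization of dual strict convexity in Asplund spaces}, arXiv:1909.00678.

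\bibitem{smith:24} R.~J.~Smith, \emph{Gruenhage spaces and their influence on Banach space renorming theory}, arXiv:2412.04401.

\bibitem{zippin:03} M.~Zippin, \emph{Extension of bounded linear operators}, in: Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, Amsterdam, 2003, 1703--1741.

\end{thebibliography}
\end{document}
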